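\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}

\title[Blow-up without a sign condition]
{Blow-up without a sign condition for the wave equation with damping and potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the semilinear wave equation with damping $A|x|^{-1}$ and potential
$B|x|^{-2}$. Dai, Kubo and Sobajima obtained lifespan bounds of Strauss type and
of Fujita type for data with a positive moment. We prove their Strauss type
bounds for all nonzero data. Below the shifted Strauss exponent we obtain
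blow-up for all nonzero data of small amplitude, for every $A\ge0$ and $p>1$.
The Fujita range behaves differently. Radial data with a negative moment give
global solutions at and below the Fujita exponent, but for moderate damping
they still blow up slightly above the Strauss exponent. For these data neither
exponent is critical.
\end{abstract}

\maketitle

\section{Introduction}

We study the lifespan of small solutions to
\begin{equation}\label{eq:u}
\begin{cases}
Pu:=\partial_t^2u+Ar^{-1}\partial_tu-\Delta u+Br^{-2}u=|u|^p,& t>0,\ r=|x|,\\
u(0,x)=\ep f(x),\quad \partial_tu(0,x)=\ep g(x),& x\in\R^n,
\end{cases}
\end{equation}
where $n\ge1$, $A\ge0$, $B>-(n-2)^2/4$ and $p>1$. The data are real and
compactly supported. Our question is how much the blow-up depends on their sign.

For $A=B=0$ the critical exponent is the \emph{Strauss} exponent $p_S(n)$, the
positive root of
\[
h_S(n,p):=(n-1)p^2-(n+1)p-2,
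\]
with $p_S(1)=\infty$; see \cite{John,Sid,YZ,GLS}. John \cite{John} proved
blow-up for $n=3$, $p<p_S(3)$ and all nonzero data, using the positivity of the
fundamental solution. See \cite{Lin} for the lifespan in low dimensions. The
proofs in \cite{Sid,YZ} for higher dimensions start from a positive integral of
the data.

Ikeda and Sobajima \cite{IS} found that the damping shifts $n$ to $n+A$ in the
blow-up result. Dai, Kubo and Sobajima \cite{DKS} included the potential, and
obtained a second range of blow-up, governed by the \emph{Fujita} exponent
$p_F(n)$, the root of $h_F(n,p):=np-(n+2)$. Put
\begin{gather*}
\rho=\frac{2-n+\sqrt{(n-2)^2+4B}}{2},\qquad \gamma=n-1+2\rho>1,\\
M=\int_{\R^n}r^\rho\bigl(g+Ar^{-1}f\bigr)\,dx,
\end{gather*}
and write $p_S=p_S(n+A)$ and $p_F=p_F(n-1+\rho)$ from now on. The main theorem
of \cite{DKS} consists of the bounds \eqref{eq:Ss}--\eqref{eq:Fc} below, proved
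under the assumptions
\begin{equation}\label{eq:old}
M>0,\qquad A<\gamma,\qquad p>\frac{n+\rho}{n+\rho-1}.
\end{equation}
Lai, Liu, Tu and Wang \cite{LLTW} extended the subcritical blow-up to general
radial coefficients, including all $A\ge 0$ when $B\ge0$, for $f=0$ and $g\ge0$.
The critical exponent is expected to be $\max\{p_S,p_F\}$. Existence results
which support this, in special cases and for related models, are given in
\cite{GKW,KK,DFW,Sob,AMW}.

The blow-up results in \cite{IS,DKS,LLTW} all need a positivity condition on the
data. This may be more than a technical matter, since for constant damping the
sign of the data affects both the blow-up and the lifespan \cite{LZ,FG}. We show
that for \eqref{eq:u} the condition can be removed from the Strauss type bounds,
but not from the Fujita type bounds.

Let $\V=\{\phi\in H^1(\R^n):r^{-1}\phi\in L^2(\R^n)\}$. This is the form domain
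of the Friedrichs extension $H$ of $-\Delta+Br^{-2}$, and
$C_0^\infty(\R^n\setminus\{0\})$ is dense in it. We only consider
$p\le\max\{p_S,p_F\}$. Then $(n-1)(p-1)<4$, and so $\V\subset L^{p+1}$. For
$n\ge3$ we have $\V=H^1$, and the following is the class of solutions used in
\cite{DKS}.

\begin{defi}\label{de:sol}
Let $(f,g)\in\V\times L^2$ be supported in $\{r\le1\}$. A solution of
\eqref{eq:u} on $[0,T]$ is a function $u\in C([0,T];\V)\cap C^1([0,T];L^2)$,
supported in $\{r\le t+1\}$, such that $u(0)=\ep f$ and
\begin{multline*}
\ep\int\bigl(g+Ar^{-1}f\bigr)\Psi(0)\,dx+\iint|u|^p\Psi\,dx\,dt\\
=\iint\Bigl(\nabla u\cdot\nabla\Psi+Br^{-2}u\Psi
-(\partial_tu+Ar^{-1}u)\partial_t\Psi\Bigr)dx\,dt
\end{multline*}
for all $\Psi\in C([0,T];\V)\cap C^1([0,T];L^2)$ vanishing near $t=T$. The
lifespan $T_\ep$ is the supremum of those $T$ for which a solution exists.
\end{defi}

Our main result needs no symmetry of the data.

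\begin{thm}\label{th:main}
Let $(f,g)\ne(0,0)$ be as in Definition \ref{de:sol}. Put $\bar\ep=\ep$ if $M>0$
and $\bar\ep=\ep^p$ if $M=0$. There are $C,\ep_0>0$ such that the following hold
for $0<\ep\le\ep_0$.

\noindent{\bf(i)} If $1<p<p_S$, and either $A<\gamma$ or $M\neq0$, then
\begin{equation}\label{eq:Ss}
T_\ep\le C\ep^{\frac{2p(p-1)}{h_S(n+A,p)}}.
\end{equation}
{\bf(ii)} If $p=p_S$ and $A<\gamma$, then
\begin{equation}\label{eq:Sc}
T_\ep\le\exp\bigl(C\ep^{-p(p-1)}\bigr).
\end{equation}
{\bf(iii)} If $1<p<p_F$ and $M\ge0$, then
\begin{equation}\label{eq:Fs}
T_\ep\le C\bar\ep^{\frac{p-1}{h_F(n-1+\rho,p)}}.
\end{equation}
{\bf(iv)} If $p=p_F$ and $M\ge0$, then
\begin{equation}\label{eq:Fc}
T_\ep\le\exp\bigl(C\bar\ep^{\,1-p}\bigr).
\end{equation}
In particular, $T_\ep<\infty$ for every $A\ge0$, every $p\in(1,p_S)$ and all
nonzero data.
\end{thm}

The last assertion follows from (i) and (iii), because $p_S<p_F$ exactly when
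$A>\gamma-2/p_F$. In this range of $A$ it remains to see what happens when $M<0$
and $p_S\le p\le p_F$.

\begin{thm}\label{th:neg}
Let $n\ge2$, $A>0$ and $p_S<p_F$. There are $p_1,p_2\in(p_S,p_F)$, depending
only on $n,A,B$, with the following property. Let
$f,g\in C_0^\infty(\{0<r<1\})$ be radial with $M<0$, and let $\ep>0$ be small.

\noindent{\bf(a)} If $A<\gamma$ and $p_S\le p\le p_1$, then
$T_\ep\approx\ep^{\frac{p-1}{h_F(n-1+\rho,p)}}$.

\noindent{\bf(b)} If $\min\bigl\{p_2,\,1+\frac{4}{n+A-2}\bigr\}\le p\le p_F$,
then $T_\ep=\infty$.
\end{thm}

\begin{remark}
Under the hypotheses of Theorem \ref{th:neg} on $n,A,B$, take any nonzero radial
data in $C_0^\infty(\{0<r<1\})$, any $p\in[p_2,p_F]$ and small $\ep$. Then the
solution blows up if and only if $M\ge0$. So the sign condition in (iv) is the
right one. One might then guess that $p_S$ is critical when $M<0$. Part (a)
disproves this for $A<\gamma$: the change from blow-up to global existence takes
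place strictly between $p_S$ and $p_F$. As $A\to\infty$, it takes place between
$p_S$ and $1+4/(n+A-2)=p_S+O(A^{-2})$.
\end{remark}

\begin{remark}
For $A=\gamma$ the linear equation has the solutions $r^\rho h(t+r)$, which
vanish after a finite time if $h$ has compact support (compare \cite{FHS}).
Their moment is zero. This is why the case $A\ge\gamma$, $M=0$ is treated by
(iii) and not by (i).
\end{remark}

\begin{remark}
We do not determine the exact transition exponent for $M<0$, and Theorem
\ref{th:neg} is proved only for radial data. The case $p=p_S$, $A\ge\gamma$,
$M<0$ is also left open.
\end{remark}

In Section 2 we construct solutions of the conjugate equation. Some of them
detect arbitrary data, and others are nonnegative and do not see the data at
all. Theorem \ref{th:main} is proved in Section 3. We use the test function
method of \cite{ZH,ISW,DKS}, together with Strichartz estimates which prevent
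the nonlinear term from cancelling the contribution of the data. Theorem
\ref{th:neg} is proved in Section 4 by means of the radial fundamental solution.

We write $x\lesssim y$ if $x\le Cy$ with $C$ independent of $\ep$ and $T$, and
$x\approx y$ if $x\lesssim y\lesssim x$. Double integrals are taken with respect
to $dx\,dt$ unless indicated otherwise. We put $p'=p/(p-1)$, $q=p+1$,
$\tau=t-r$, $\xi=t+r$ and
\begin{gather*}
\alpha=\frac{\gamma+A}2,\quad d=\frac{\gamma-A}2,\quad
a=\frac{n+A-1}2=\alpha-\rho,\quad k=\frac2{p-1},\\
\delta=k-a-\frac1p=-\frac{h_S(n+A,p)}{2p(p-1)},\qquad
\kappa=k-a-d=-\frac{h_F(n-1+\rho,p)}{p-1}.
\end{gather*}
Thus $\delta$ has the sign of $p_S-p$, $\kappa$ has the sign of $p_F-p$, and
\begin{equation}\label{eq:exp}
\kappa-\delta=\frac1p-d,\qquad \frac{n+\rho}{p'}-1-d=\frac\kappa p-\delta .
\end{equation}

\section{Test functions solving the conjugate equation}

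The conjugate operator is $P^*=\partial_t^2-Ar^{-1}\partial_t-\Delta+Br^{-2}$.
Let $Y$ be a real spherical harmonic of degree $\ell$. Define
$\rho_\ell,\gamma_\ell,\alpha_\ell,d_\ell$ like $\rho,\gamma,\alpha,d$, with
$B+\ell(\ell+n-2)$ in place of $B$. For $\Phi=\Phi(t,r)$ we have
\[
P^*(r^{\rho_\ell}Y\Phi)=r^{\rho_\ell}Y\,L_\ell^*\Phi,\qquad
L_\ell^*=\partial_t^2-\partial_r^2-Ar^{-1}\partial_t-\gamma_\ell r^{-1}\partial_r .
\]
For $\lambda>0$ we say that $\Psi=r^{\rho_\ell}Y\Phi$ is \emph{of type $\lambda$}
if $\Phi$ is smooth for $t,r\ge0$, $L_\ell^*\Phi=0$, and
\[
r^{\rho_\ell}\bigl(|\Phi|+|\partial\Phi|\bigr)\lesssim
W_\lambda:=r^\rho(1+r)^{-d}e^{-\lambda\tau},\qquad
\partial=(\partial_t,\partial_r).
\]
The data will enter through
\[
D[\Psi]=\int_{\R^n}\Bigl(\bigl(g+Ar^{-1}f\bigr)\Psi(0)-f\,\partial_t\Psi(0)\Bigr)dx .
\]
Note that $D[r^\rho]=M$. We start with separated solutions, of the kind used in
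\cite{YZ,LLTW}.

\begin{lemma}\label{le:kummer}
The function
$\Psi_\lambda=r^\rho e^{-\lambda(t+r)}\,{}_1F_1(\alpha;\gamma;2\lambda r)$ is of
type $\lambda$, and $\Psi_\lambda\approx W_\lambda$. Moreover
$D[\Psi_\lambda]\to M$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
For $\Phi=e^{-\lambda(t+r)}\phi(2\lambda r)$, the equation $L_0^*\Phi=0$ is
Kummer's equation $z\phi''+(\gamma-z)\phi'-\alpha\phi=0$. Its solution
${}_1F_1(\alpha;\gamma;z)$ and the derivative
$\frac\alpha\gamma\,{}_1F_1(\alpha+1;\gamma+1;z)$ are positive and comparable to
$(1+z)^{-d}e^z$ for $z\ge0$. Finally, $\Phi\to1$ in $C^1$ on compact sets as
$\lambda\to0$.
\end{proof}

When $d>0$, that is $A<\gamma$, we use a larger family. For
$\chi\in C^\infty(\R)$ let
\[
\Phi_\ell[\chi](t,r)=\int_{-1}^1\chi(t-r\theta)\,w(\theta)\,d\theta,\qquad
w(\theta)=(1+\theta)^{\alpha_\ell-1}(1-\theta)^{d_\ell-1}.
\]
This is Poisson's integral for the Euler--Poisson--Darboux equation \cite{Dar}.
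The hypergeometric test functions of \cite{DKS} correspond to $\ell=0$ and a
power function $\chi$. Since $((1-\theta^2)w)'=(A-\gamma_\ell\theta)w$, an
integration by parts gives
\[
L_\ell^*\Phi_\ell[\chi]=\int_{-1}^1\Bigl((1-\theta^2)\chi''
-r^{-1}(A-\gamma_\ell\theta)\chi'\Bigr)w\,d\theta=0 .
\]
Suppose that $|\chi(s)|+|\chi'(s)|\lesssim e^{-s}$. Then $\Phi_\ell[\chi]$ and
its first derivatives are $O((1+r)^{-d_\ell}e^{-\tau})$. As
$d_\ell-d=\rho_\ell-\rho\ge0$, the function $r^{\rho_\ell}Y\Phi_\ell[\chi]$ is
of type $1$.

\begin{lemma}\label{le:detect}
Let $(f,g)\ne(0,0)$. If $M\ne0$ or $d>0$, there is a function $\Psi$ of some
type $\lambda$ with $D[\Psi]\ne0$. If $d>0$, one can take $\lambda=1$.
\end{lemma}

\begin{proof}
For $M\ne0$ use Lemma \ref{le:kummer}. Let $d>0$, and suppose that
$D[r^{\rho_\ell}Y\Phi_\ell[\chi]]=0$ for all $Y$ and all
$\chi\in C_0^\infty(\R)$. This quantity depends only on the restriction of
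$\chi$ to $[-1,1]$, continuously in $C^1$. So it also vanishes for
$\chi(s)=(\pm s)_+^j$, $j\ge2$. With
$c_j^\pm=\int_{-1}^1(\mp\theta)_+^jw\,d\theta>0$, this reads
\[
c_j^\pm\int\bigl(g+Ar^{-1}f\bigr)r^{\rho_\ell+j}Y\,dx
\mp jc_{j-1}^\pm\int f\,r^{\rho_\ell+j-1}Y\,dx=0 .
\]
The two choices of sign force both integrals to vanish. Since $j$ and $Y$ are
arbitrary, the Weierstrass theorem gives $f=g=0$.
\end{proof}

Next we construct nonnegative solutions which vanish in $\{t+r\le1\}$. This is
the cone which appears in John's theorem \cite{John}. Fix a smooth
$\vartheta\ge0$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on
$[2,\infty)$, and put
\[
\Psi^+=r^\rho\Phi_0[\vartheta e^{-s}],\qquad
\Phi^\sharp=\Phi_0[\vartheta s^{1/p-d}],\qquad
\Psi^\sharp=r^\rho\Phi^\sharp .
\]

\begin{lemma}\label{le:blind}
Let $d>0$. Then $\Psi^+,\Psi^\sharp\ge0$, $D[\Psi^+]=D[\Psi^\sharp]=0$, and
$\Psi^+$ is of type $1$. For $t\ge2$ and $r\le t+1$,
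\[
\Psi^+\gtrsim W_1,\qquad \Phi^\sharp\approx t^{1/p-d},\qquad
|\partial\Phi^\sharp|\lesssim t^{-d}(\tau+2)^{-1/p'} .
\]
\end{lemma}

\begin{proof}
Only the three estimates need a proof. We have $t-r\theta=\tau+r(1-\theta)$ and
$\tau\ge-1$. For the bound on $\Psi^+$, restrict the integral to
$3\le r(1-\theta)\le4$ if $r\ge4$, and to $\theta\le0$ if $r\le4$. Restricting
to $\theta\le0$ also gives the lower bound for $\Phi^\sharp$. Next,
$t-r\theta+2\approx\tau+2+t(1-\theta)$, as one sees by separating the cases
$r\ge t/2$ and $r\le t/2$. Hence
\[
|\partial^j\Phi^\sharp|\lesssim
\int_{-1}^1\bigl(\tau+2+t(1-\theta)\bigr)^{1/p-d-j}w(\theta)\,d\theta,\qquad j=0,1 .
\]
Since $0<1/p<1$, this is $O(t^{1/p-d})$ for $j=0$ and
$O(t^{-d}(\tau+2)^{1/p-1})$ for $j=1$.
\end{proof}

\section{Proof of the upper bounds of the lifespan}

\subsection{Preliminaries: what the test functions give}

The restriction on $p$ in \eqref{eq:old} comes from the singular term produced
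when $Ar^{-1}\partial_t$ falls on a cut-off function of $t$. We cancel this term
by tilting the cut-off near $r=0$. Take a smooth $\eta$ with $0\le\eta\le1$,
$\eta=1$ on $(-\infty,0.6]$ and $\eta=0$ on $[0.8,\infty)$. Given $\ell$, take
$\psi\in C_0^\infty([0,\infty))$ with $|\psi|\le0.1$ and
$\psi'(0)=A/\gamma_\ell$, and put
\[
\zeta_T(t,r)=\eta\bigl(t/T-\psi(r/T)\bigr)^{2p'} .
\]
Then $\zeta_T=1$ for $t\le T/2$ and $\zeta_T=0$ for $t\ge 0.9\,T$. Since
$A-\gamma_\ell\psi'(r)=O(r)$ and $2p'-2=2p'/p$, we have
\[
|\partial\zeta_T|\lesssim T^{-1}\zeta_T^{1/p},\qquad
|L_\ell^*\zeta_T|\lesssim T^{-2}\zeta_T^{1/p} .
\]

Let $u$ be a solution on $[0,T]$, and let $\Psi=r^{\rho_\ell}Y\Phi$ with $\Phi$
smooth and $L^*_\ell\Phi=0$. Since $r^{\rho-1}\in L^2_{\rm loc}$, the function
$\zeta_T\Psi$ is locally in $\V$, and $(-\Delta+Br^{-2})(\zeta_T\Psi)$ is
locally in $L^2$. We may therefore use $\zeta_T\Psi$ in Definition \ref{de:sol}
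and integrate by parts. This gives
$\ep D[\Psi]+\iint|u|^p\Psi\zeta_T=\iint uP^*(\zeta_T\Psi)$, and so
\begin{equation}\label{eq:test}
\Bigl|\ep D[\Psi]+\iint|u|^p\Psi\zeta_T\Bigr|\lesssim
\iint_{t\ge T/2}|u|\,r^{\rho_\ell}\zeta_T^{1/p}
\bigl(T^{-2}|\Phi|+T^{-1}|\partial\Phi|\bigr).
\end{equation}
We measure $u$ by the scale invariant quantity
\[
X(T)=T^\kappa\int_{T/2}^T\int_{\R^n}|u|^pr^\rho\,dx\,dt .
\]

\begin{lemma}\label{le:basic}
Let $T\ge1$ and let $u$ be a solution on $[0,T]$. Then
\begin{equation}\label{eq:fuj}
\ep M+\iint|u|^pr^\rho\zeta_T\lesssim
T^{-\kappa/p'}\Bigl(\iint_{t\ge T/2}|u|^pr^\rho\zeta_T\Bigr)^{1/p},
\end{equation}
and for $\Psi$ of type $\lambda$,
\begin{equation}\label{eq:rad}
\Bigl|\ep D[\Psi]+\iint|u|^p\Psi\zeta_T\Bigr|\lesssim T^{-\delta}X(T)^{1/p}.
\end{equation}
If $u$ is a solution on $[0,2T]$, then $X(T)\lesssim1$.
\end{lemma}

\begin{proof}
For \eqref{eq:fuj}, apply H\"older's inequality to \eqref{eq:test} with
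$\Psi=r^\rho$, and note that $(n+\rho+1)/p'-2=-\kappa/p'$. For $\Psi$ of type
$\lambda$, the right side of \eqref{eq:test} is bounded by a multiple of
\[
T^{-1}\bigl(T^{-\kappa}X(T)\bigr)^{1/p}
\Bigl(\int_{T/2}^T\int_{r\le t+1}r^\rho(1+r)^{-dp'}e^{-\lambda p'\tau}\,dx\,dt\Bigr)^{1/p'} .
\]
The last integral is $O(T^{n+\rho-dp'})$, and \eqref{eq:exp} gives
\eqref{eq:rad}.

Finally, repeat the proof of \eqref{eq:fuj} with a function $\eta$ which equals
$1$ on $[0.4,1.1]$ and is supported in $[0.2,1.8]$. The data do not appear, and
the corresponding integral $I=\iint|u|^pr^\rho\zeta_T$ satisfies
$I\lesssim T^{-\kappa/p'}I^{1/p}$. Hence $X(T)\le T^\kappa I\lesssim1$.
\end{proof}

At and near the Strauss exponent, $X$ is in fact small on average.

\begin{lemma}\label{le:aver}
Let $d>0$, and let $J\ge2$ be an integer with $|\delta|J\le1$. If $u$ is a
solution on $[0,4^J]$, then
\[
\frac1J\sum_{j=2}^JX(2^j)\le CJ^{-\frac1{p-1}} .
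\]
The constant does not depend on $J,\ep,f,g$, and is locally uniform in $p$.
\end{lemma}

\begin{proof}
Let $T=2^j$ with $2\le j\le2J$, so that $T^{\delta}\approx1$. By Lemma
\ref{le:blind} and \eqref{eq:exp}, $\Psi^\sharp\approx T^{\kappa}r^\rho$ for
$T/2\le t\le T$, $r\le t+1$. The integral of $r^\rho(\tau+2)^{-1}$ over this set
is $O(jT^{n+\rho})$. Hence \eqref{eq:test}, H\"older's inequality and
\eqref{eq:exp} give
\begin{align*}
\iint|u|^p\Psi^\sharp\zeta_T
&\lesssim T^{-1-d}\iint_{t\ge T/2}|u|\,r^\rho\zeta_T^{1/p}(\tau+2)^{-1/p'}\\
&\lesssim j^{1/p'}\Bigl(\iint_{t\ge T/2}|u|^p\Psi^\sharp\zeta_T\Bigr)^{1/p}.
\end{align*}
For $S_j=\iint_{t\le2^j}|u|^p\Psi^\sharp$ this implies both
\[
S_{j-1}\lesssim j\qquad\text{and}\qquad
S_j\ge S_{j-1}\bigl(1+c\,(S_{j-1}/j)^{p-1}\bigr).
\]
We may assume that $S_J>0$. As $(1+x)^{1-p}\le1-c'x$ for bounded $x\ge0$, we get
\begin{equation}\label{eq:tele}
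S_{j-1}^{1-p}-S_j^{1-p}\gtrsim j^{1-p},\qquad J<j\le 2J .
\end{equation}
Summing, we find $S_J^{1-p}\gtrsim J^{2-p}$, that is
$S_J\lesssim J^{1-1/(p-1)}$. Since $\sum_{j=2}^JX(2^j)\lesssim S_J$, the lemma
follows.
\end{proof}

\subsection{Preliminaries: smallness of the nonlinear term}

Without a sign condition, the two terms on the left of \eqref{eq:rad} might
cancel. We exclude this for every solution in the sense of Definition
\ref{de:sol}.

We recall the linear theory. The damping is dissipative, so the Lumer--Phillips
theorem solves $Pw=F$ in $C_t\V\cap C_t^1L^2$ for data in $\V\times L^2$ and
$F\in L^1_tL^2$. The energy inequality and finite speed of propagation hold.
Integrating $\langle F,\partial_tw\rangle$ by parts in $t$, one gets a solution
in the same class for $F\in W^{1,1}_t\V^*$. If $w$ is in this class and has zero
data, the energy inequality for $\int_0^tw\,ds$ shows that
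$\|w\|_{L^\infty_tL^2}\le C_T\|Pw\|_{L^1_t\V^*}$ on $[0,T]$. So the solution
operator $P^{-1}$ for zero data extends to
$L^1_t\V^*\supset L^{q'}_{t,x}$. Every solution of \eqref{eq:u} satisfies
\begin{equation}\label{eq:duh}
u=u_0+P^{-1}|u|^p,
\end{equation}
where $u_0$ is the linear solution with the same data.

\begin{lemma}\label{le:str}
Let $n\ge3$, or let $n=2$ and $p\le3$. Then
$\|P^{-1}F\|_{L^q}\le C_T\|F\|_{L^{q'}}$ on $[0,T]\times\R^n$.
\end{lemma}

\begin{proof}
For $n=2$, interpolate between the bounds $L^1_tL^2\to L^\infty_t\V$ and
$L^1_t\V^*\to L^\infty_tL^2$, and use $[L^2,\V]_{1/2}\subset H^{1/2}\subset L^q$.

Let $n\ge3$ and $q_0=2(n+1)/(n-1)$, so that $2<q<q_0$. By
\cite[Theorems 2 and 5, Proposition 1]{BPST}, for $0<\sigma\le1/2$,
\begin{gather*}
\|e^{it\sqrt H}\phi\|_{L^{q_0}(\R^{1+n})}\lesssim\|H^{1/4}\phi\|_2,\\
\|r^{-1/2-\sigma}e^{it\sqrt H}\phi\|_{L^2(\R^{1+n})}\lesssim\|H^{\sigma/2}\phi\|_2 .
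\end{gather*}
Let $\hat w(y)$ be the Fourier transform of $w$ in $t$, and let
\[
\|w\|_{s,b}=\bigl\|\langle\sqrt H\rangle^s\langle|y|-\sqrt H\rangle^b\hat w\bigr\|_{L^2_{y,x}} .
\]
By the transfer principle for Bourgain spaces (see the proof of
\cite[Lemma 2.9]{Tao}), we have $\|w\|_{L^{q_0}}\lesssim\|w\|_{1/2,b}$ and
$\|r^{-1/2-\sigma}w\|_{L^2}\lesssim\|w\|_{\sigma,b}$ for every $b>1/2$.
Interpolation with $\|w\|_{L^2}\approx\|w\|_{0,0}$ gives, for small $\sigma>0$,
\[
\|w\|_{L^q}\lesssim\|w\|_{1/2-\sigma,1/2},\qquad
\|r^{-1/2}w\|_{L^2}\lesssim\|w\|_{\sigma,1/2} .
\]
Put $z=1+iy$ and
$\Theta=|z^2+H|^{1/2}\approx(|z|+\sqrt H)^{1/2}\langle|y|-\sqrt H\rangle^{1/2}$.
By Plancherel's theorem the second estimate holds for each $y$ separately, so
\begin{equation}\label{eq:emb}
\|w\|_{L^q}\lesssim\bigl\||z|^{-\sigma}\Theta\hat w\bigr\|_{L^2_{y,x}},\qquad
\|r^{-1/2}\phi\|_2\lesssim|z|^{\sigma-1/2}\|\Theta\phi\|_2 .
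\end{equation}

By density we may take $F\in C_0^\infty(\{t>0\})$. Let $w=e^{-t}P^{-1}F$ and
$G=e^{-t}F$. Then $(z^2+Azr^{-1}+H)\hat w=\hat G$. Pairing with $z\hat w$ and
taking the real part, we get
\[
A|z|\,\|r^{-1/2}\hat w\|_2^2\le\|\Theta^{-1}\hat G\|_2\|\Theta\hat w\|_2 .
\]
The equation and the dual of the second estimate in \eqref{eq:emb} give
\[
\|\Theta\hat w\|_2\le\|\Theta^{-1}\hat G\|_2+CA|z|^{1/2+\sigma}\|r^{-1/2}\hat w\|_2 .
\]
Together these yield
$|z|^{-\sigma}\|\Theta\hat w\|_2\lesssim|z|^\sigma\|\Theta^{-1}\hat G\|_2$. The
first estimate in \eqref{eq:emb} and its dual now give
$\|w\|_{L^q}\lesssim\|G\|_{L^{q'}}$.
\end{proof}

\begin{lemma}\label{le:local}
Let $u$ be a solution on $[0,T]$. It is the limit in $L^q([0,T]\times\R^n)$ of
finite energy solutions $u_j$ of equations $Pu_j=F_j(u_j)$ with the same data,
where $0\le F_j(s)\le|s|^p$ and $F_j(u_j)\in L^1_tL^2$. For fixed $T_0$ and
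small $\ep$, uniformly in $j$ and $t\le\min\{T,T_0\}$,
\[
\|\partial_tu_j(t)\|_2+\|u_j(t)\|_\V\lesssim\ep,\qquad
\int_0^t\int|u|^pr^\rho\,dx\,ds\lesssim\ep^p .
\]
\end{lemma}

\begin{proof}
For $n\le2$ take $u_j=u$. For $n\ge3$ take the Lipschitz functions
$F_j(s)=\min\{|s|,j\}^{p-1}|s|$. By Lemma \ref{le:str}, on any interval
$[0,t]\subset[0,T]$,
\[
\|u_j-u\|_{L^q}\le C_T\bigl\||u|^{p-1}(u_j-u)\bigr\|_{L^{q'}}
+C_T\|u_j-u\|_{L^q}^p+o(1)\qquad(j\to\infty).
\]
Divide $[0,T]$ into finitely many intervals on which
$C_T\|u\|_{L^q}^{p-1}\le1/2$. A continuity argument on each of them in turn
shows that $u_j\to u$.

Let $E=\|\partial_tu_j\|_2^2+\|H^{1/2}u_j\|_2^2$. For $t\le T_0$ it controls
$\|u_j\|_\V^2$, by Hardy's inequality and the bounded support. The energy
inequality gives
\[
E(t)\lesssim\ep^2+\|u_j(t)\|_q^q\lesssim\ep^2+E(t)^{q/2},
\]
and so $E\lesssim\ep^2$ by continuity. The last estimate follows from H\"older's
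inequality, since $r^\rho\in L^q_{\rm loc}$.
\end{proof}

The next lemma controls the nonlinear term near the light cone for a long time.
We use the weighted Strichartz estimate of Georgiev, Lindblad and Sogge
\cite[Theorem 1.2]{GLS}: if $n\ge2$, $\Box w=F$ with zero data, and $F=0$ for
$t-r\le1$, then
\begin{equation}\label{eq:gls}
\|(t^2-r^2)^{\beta_1}w\|_{L^q}\lesssim\|(t^2-r^2)^{\beta_2}F\|_{L^{q'}},
\end{equation}
provided that $2\le q\le\frac{2(n+1)}{n-1}$,
$\beta_1<n(\frac12-\frac1q)-\frac12$ and $\beta_2>\frac1q$. We only need it with
both norms taken over a strip $1\le t-r\le C$. In this form it also holds for
$n=1$, because then $|w|\le\|F\|_{L^1}$.

\begin{lemma}\label{le:ext}
Let $p<p_S$, and fix $K,\tau_0>0$. If $u$ is a solution on $[0,T]$ with
$T=K\ep^{-1/\delta}$, then
\[
\iint_{t\le T,\ \tau\le\tau_0}|u|^pr^\rho(1+r)^{-d}=o(\ep)\qquad(\ep\to0).
\]
\end{lemma}

\begin{proof}
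It suffices to prove this for $u_j$, uniformly in $j$, and we drop the index.
Replace $t$ by $t-\tau_0$. By Lemma \ref{le:local}, the part $t\le1$ contributes
$O(\ep^p)$, and the data at $t=1$ are $O(\ep)$. It remains to consider
\[
\Sigma=\{1\le t\le T,\ t\le r\le t+R\},\qquad R=\tau_0+1 .
\]
Put $b=A(p-1)/2$ and $\nu=(n-1)(p-1)/2$. Then $(p-1)\delta=q/p-\nu-b>0$. In
particular $\nu/q<1/p$, so we can fix $\sigma>0$ and $e$ with
\[
\max\{0,\ 1-b-p\nu/q+q\sigma\}<e<(p-1)\delta .
\]
Then $\ep^{p-1}T^e\to0$. The function $w=t^{A/2}u$ satisfies in $\Sigma$
\[
\Box w=t^{A/2}F(u)+G,\qquad
|G|\lesssim t^{-2}\bigl((r-t)|\partial_tw|+|w|\bigr),
\]
because the coefficient of $\partial_tw$ in $G$ is $A(t^{-1}-r^{-1})$. Let
$\beta_1=(\nu-1)/q-\sigma$, and for $T'\le T$ put
\[
N(T')=\|t^{\beta_1}w\|_{L^q(\Sigma\cap\{t\le T'\})},\qquad
I(t)=t^{-b}\int_{r>t}|w|^q\,dx .
\]
Since $-b-q\beta_1<e$, we have $\int_1^{T'}I\,dt\le T^eN^q$.

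First we estimate $E(t)=\int(r-t)_+(|\partial_tw|^2+|\nabla w|^2)\,dx$. We have
\[
E'\le2\int(r-t)_+\partial_tw\,\Box w\,dx .
\]
Hardy's inequality in the variable $r-t$ gives $\int_{r>t}w^2dx\lesssim E$, and
hence $\|G(t)\|_{L^2(r>t)}\lesssim t^{-2}E^{1/2}$. Moreover
\[
t^{A/2}F(u)\,\partial_tw=\partial_t\Bigl(t^A\int_0^uF(s)\,ds\Bigr)+O(t^{-1-b}|w|^q),
\]
where the function in parentheses is $O(t^{-b}|w|^q)$. Gronwall's inequality
yields
\begin{equation}\label{eq:E}
E(t)\lesssim\ep^2+I(t)+\int_1^tI(s)\,ds .
\end{equation}

Next we write $w=w_0+w_1$ in $\Sigma$. Here $\Box w_0=1_\Sigma G$ with the data
of $w$ at $t=1$, and $\Box w_1=1_\Sigma t^{A/2}F(u)$ with zero data. The
rotation fields $\Omega$ commute with $\Box$, and
$\|\Omega\phi\|_{\dot H^{-1}}\lesssim\|r\phi\|_2$. Therefore
\[
\|\nabla w_0(t)\|_2+\|\Omega w_0(t)\|_2\lesssim\ep+\int_1^ts^{-1}E(s)^{1/2}\,ds .
\]
Since $w_0=0$ for $r\ge t+R$, the Sobolev inequality on
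$(t,t+R)\times S^{n-1}$ shows that the left side controls
$t^{\nu/q}\|w_0(t)\|_{L^q(r>t)}$. By Minkowski's inequality and \eqref{eq:E},
with norms over $\Sigma\cap\{t\le T'\}$,
\[
\|t^{\beta_1}w_0\|_{L^q}\lesssim\ep+\int_1^{T'}s^{-1-\sigma}E(s)^{1/2}\,ds
\lesssim\ep+(T^eN^q)^{1/2}.
\]
To $w_1$ we apply \eqref{eq:gls}, with $t+R+1$ in place of $t$ and
$\beta_2=1/q+\sigma$. This is allowed because
$n(\frac12-\frac1q)-\frac12=\frac{\nu-1}q$. We get
\[
\|t^{\beta_1}w_1\|_{L^q}\lesssim\bigl\|t^{\beta_2-b}|w|^p\bigr\|_{L^{q'}}\le T^eN^p,
\]
since $\beta_2-b-p\beta_1=1-b-p\nu/q+q\sigma<e$. Thus
$N\lesssim\ep+(T^eN^q)^{1/2}+T^eN^p$. As $N(1)=0$ and $\ep^{p-1}T^e\to0$,
continuity gives $N(T)\lesssim\ep$. Finally, by H\"older's inequality in $x$ and
then in $t$,
\[
\iint_\Sigma|u|^pr^{\rho-d}\lesssim\int_1^Tt^{-b-\nu/q}\|w(t)\|_{L^q(r>t)}^p\,dt
\lesssim T^eN(T)^p=o(\ep).\qedhere
\]
\end{proof}

\subsection{Blow-up}

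\begin{proof}[Proof of Theorem \ref{th:main}]
(i) By Lemma \ref{le:detect} there is a function $\Psi$, of type $2\lambda$ say,
with $D[\Psi]\ne0$. Let $T=K\ep^{-1/\delta}$ with $K\ge1$, and suppose that a
solution exists on $[0,4T]$. By Lemma \ref{le:basic}, the right side of
\eqref{eq:rad} is $O(K^{-\delta}\ep)$ at both $T$ and $2T$. Applying
\eqref{eq:rad} to $\Psi_\lambda$ at $2T$, we get
$\iint_{t\le T}|u|^pW_\lambda\lesssim\ep$. Now apply \eqref{eq:rad} to $\Psi$ at
$T$, and use $|\Psi|\lesssim e^{-\lambda\tau}W_\lambda$. For any $\tau_0>0$,
\[
\ep\lesssim\bigl(K^{-\delta}+e^{-\lambda\tau_0}\bigr)\ep
+\iint_{t\le T,\ \tau\le\tau_0}|u|^pr^\rho(1+r)^{-d},
\]
with a constant independent of $K$ and $\tau_0$. Fix $K$ and $\tau_0$ so large
that the first term on the right can be absorbed. For small $\ep$ this
contradicts Lemma \ref{le:ext}. Hence $T_\ep\le4K\ep^{-1/\delta}$, which is
\eqref{eq:Ss}.

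(ii) Here $\delta=0$ and $d>0$. Let $T\ge2$ and $2T<T_\ep$. By Lemma
\ref{le:blind} and \eqref{eq:rad} for $\Psi^+$,
\[
\iint_{2\le t\le T}|u|^pW_1\lesssim X(2T)^{1/p}.
\]
By Lemma \ref{le:local}, the integral over $t\le2$ is $O(\ep^p)$. Take $\Psi$ of
type $1$ with $D[\Psi]\ne0$. Then \eqref{eq:rad} gives
\[
\ep\lesssim\ep^p+X(T)^{1/p}+X(2T)^{1/p}.
\]
So $X(T)+X(2T)\gtrsim\ep^p$ for small $\ep$. If $J\ge3$ and $4^J<T_\ep$, Lemma
\ref{le:aver} yields $\ep^p\lesssim J^{-1/(p-1)}$. This proves \eqref{eq:Sc}.

(iii) and (iv). Put $S_j=\ep M+\iint_{t\le2^j}|u|^pr^\rho$. We claim that
$S_0\gtrsim\bar\ep$. This is clear if $M>0$. If $M=0$, choose
$\Psi\in C_0^\infty([0,1)\times(\R^n\setminus\{0\}))$ with $D[\Psi]\ne0$. The
identity $\ep D[\Psi]=\iint(uP^*\Psi-|u|^p\Psi)$ gives
$\ep\lesssim S_0^{1/p}+S_0$, and the claim follows.

Since $M\ge0$, \eqref{eq:fuj} with $T=2^j<T_\ep$ gives
\[
S_{j-1}\lesssim2^{-j\kappa},\qquad
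S_{j-1}^p\lesssim2^{-j\kappa(p-1)}(S_j-S_{j-1}).
\]
For $\kappa>0$ the first inequality proves \eqref{eq:Fs}. For $\kappa=0$ we
argue as for \eqref{eq:tele} and get $S_{j-1}^{1-p}-S_j^{1-p}\gtrsim1$. Hence
$j\lesssim S_0^{1-p}$, which proves \eqref{eq:Fc}.
\end{proof}

\section{Initial data with a negative moment}

In this section we assume the hypotheses of Theorem \ref{th:neg} and
$p_S\le p\le p_F$, so that $\delta\le0\le\kappa$. Put $m=1+\rho(p-1)$. Then
\begin{equation}\label{eq:range}
dp<1,\qquad a(p-1)>1,\qquad m+1=(\gamma+\kappa)(p-1)>0 .
\end{equation}
The first inequality follows from \eqref{eq:exp} at $p=p_F$, and the second from
$\delta\le0$. All constants below are uniform for $p\in[p_S,p_F]$. We translate
time so that the data are given at $t=2$. The solution is then supported in
$\tau\ge1$.

We need the fundamental solution for radial functions. It is the classical
Riemann--Hadamard function of the Euler--Poisson--Darboux equation (compare
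\cite{Dar}). For $\xi'<\xi$ and $\tau'<\tau$, put
\[
\Delta_1=(\xi-\xi')(\tau-\tau'),\qquad\Delta_2=(\xi-\tau)(\xi'-\tau'),
\]
so that $\Delta_1-\Delta_2=(\xi-\tau')(\tau-\xi')$. With
$c_*=\Gamma(\alpha)/(\Gamma(\gamma)\Gamma(1-d))$, define
\[
G=\frac{(\xi'-\tau')^\gamma}{(\xi-\tau')^{A}}\times
\begin{cases}
c_*\Delta_1^{-d}\,{}_2F_1(d,d;\gamma;\Delta_2/\Delta_1),&\xi'\le\tau,\\
\Delta_2^{-d}\,{}_2F_1(d,1-\alpha;1;\Delta_1/\Delta_2),&\xi'\ge\tau .
\end{cases}
\]
Outside $\{\xi'<\xi,\ \tau'<\tau\}$ we set $G=0$.

\begin{lemma}\label{le:kernel}
For radial $F\in L^{q'}_{t,x}$ we have, almost everywhere,
\[
P^{-1}F(t,r)=\frac{r^\rho}2\iint G\,r'^{-\rho}F(t',r')\,dr'dt' .
\]
Moreover
\begin{equation}\label{eq:G}
0\le G\lesssim(\xi-\tau')^{-A}\,r'^{\gamma}\max\{\Delta_1,\Delta_2\}^{-d},
\end{equation}
and for $0\le\tau'\le\xi'\le\tau/2$,
\begin{equation}\label{eq:Gas}
G=c_*(2r')^\gamma\xi^{-\alpha}\tau^{-d}\bigl(1+O(\xi'/\tau)\bigr).
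\end{equation}
\end{lemma}

\begin{proof}
Since $A>0$, both hypergeometric functions are continuous on $[0,1]$. By Gauss's
summation formula the two expressions agree at $\xi'=\tau$. The first function
has nonnegative Taylor coefficients, and the second equals
$(1-z)^A\,{}_2F_1(1-d,\alpha;1;z)\ge0$. This proves \eqref{eq:G}, and
\eqref{eq:Gas} is immediate.

In the primed variables,
$L_0^*=4\partial_{\xi'}\partial_{\tau'}
+4(\xi'-\tau')^{-1}(d\,\partial_{\tau'}-\alpha\,\partial_{\xi'})$.
Substitution shows that $L_0^*$ annihilates
$(\xi-\tau')^{-A}\Delta_1^{-d}\phi(\Delta_2/\Delta_1)$ whenever
\[
z(1-z)\phi''+(\gamma-(2d+1)z)\phi'-d^2\phi=0 .
\]
On each side of the characteristic $\xi'=\tau$, the function $\Phi=r'^{-\gamma}G$
has this form. No singular term arises on that characteristic, because $\Phi$
and $\partial_{\tau'}\Phi$ are continuous across it. Further, $G=(r'/r)^\alpha$
on $\tau'=\tau$ and $G=(r'/r)^d$ on $\xi'=\xi$. These are Riemann's conditions,
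so $L_0^*\Phi=2r^{-\gamma}\delta_{(t,r)}$ in $r'>0$.

Now mollify $\Phi$ in $t'$. By \eqref{eq:G} and $d<1$, the result and its
$t'$-derivatives are bounded near $r'=0$. The equation then gives
$\partial_{r'}(r'^\gamma\partial_{r'}\Phi)=O(r'^{\gamma-1})$. As $\Phi$ is
bounded and $\gamma>1$, it follows that $\partial_{r'}\Phi$ is bounded. So
$r'^\rho\Phi$ is an admissible test function, and testing with it gives the
mollified form of the formula for $F\in L^1_tL^2$. The general case follows by
density.
\end{proof}

In view of \eqref{eq:Gas}, we compare solutions with the profile
\[
\E=c_0\,r^\rho\xi^{-\alpha}\tau^{-d},\qquad c_0=2^{\gamma-1}c_*/|S^{n-1}| .
\]
By \eqref{eq:range} we can fix $c<1$ with $c>\max\{0,dp,-m\}$ for all
$p\in[p_S,p_F]$.

\begin{lemma}\label{le:lin}
Let $F$ be radial and supported in $\tau\ge1$, and let
$|F|\le\E^p\varphi(\tau)$ with $\varphi$ locally bounded. Then
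\begin{multline*}
\Bigl|\frac{P^{-1}F}{\E}(t,r)-\iint\Bigl(1-\frac{\xi'}\tau\Bigr)_+Fr'^\rho\,dx'dt'\Bigr|
+\iint_{\xi'\le\tau}\frac{\xi'}\tau|F|r'^\rho\,dx'dt'\\
\le C_1\tau^{(p-1)\kappa}\int_0^1\varphi(s\tau)\,(s-s^2)^{-c}\,ds .
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{eq:Gas}, the first term is bounded by a multiple of the second term
plus the contribution of $\{\xi'\ge\tau/2\}$ to $|P^{-1}F|/\E$. Both are
homogeneous of degree $\gamma+m+1-\gamma p=(p-1)\kappa$, so we may rescale to
$\tau=1$. We then write $\tau'=s$ and integrate first in $\xi'$. Note that
$\gamma+m>0$.

For the second term we obtain the factor
\[
s^{-dp}\int_s^1\xi'^{\,1-\alpha p}(\xi'-s)^{\gamma+m-1}d\xi'
\lesssim\bigl(s^{-dp}+s^{(p-1)\kappa}\bigr)\log\frac2s\lesssim s^{-c}.
\]
For the other contribution it suffices to show that
\[
Z:=\xi^\alpha\int_{\max\{s,1/2\}}^\xi G\,r'^{\,m-1}\xi'^{\,-\alpha p}\,d\xi'\lesssim(1-s)^{-c}.
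\]
If $\xi\ge3$, then \eqref{eq:G} gives
$\xi^\alpha G\lesssim r'^\gamma\max\{r',1-s\}^{-d}$. Hence
\[
Z\lesssim(1-s)^{-\max\{d,0\}}+\int_2^\infty\xi'^{\,-a(p-1)}d\xi' ,
\]
and the integral converges by \eqref{eq:range}. If $\xi\le3$ and $d\le0$, we use
$\Delta_1,\Delta_2\le(\xi-s)^2$ and get $Z\lesssim(\xi-s)^m$. If $\xi\le3$ and
$d>0$, we keep only $\Delta_1$ in \eqref{eq:G} and get
$Z\lesssim(1-s)^{-d}(\xi-s)^{m+d}$. Since $\xi\ge1$, the required bound holds in
each case.
\end{proof}

The linear solution can be written as
$u_0=\ep\chi(t)(f+(t-2)g)+\ep P^{-1}F_0$, where $\chi$ is a cut-off function
equal to $1$ near $t=2$. Here $F_0$ is bounded, has compact support in $r>0$,
and $\iint F_0r^\rho=M$. By \eqref{eq:Gas} for large $\tau$, and by Lemma
\ref{le:lin} for bounded $\tau$,
\begin{equation}\label{eq:u0}
|u_0/\E-\ep M|\le C_0\ep\tau^{-1},
\end{equation}
where $C_0$ depends on $(f,g)$. For a radial solution $u$ of \eqref{eq:duh} we
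put
\begin{gather*}
U(\tau)=\sup_\xi|u/\E|,\qquad
\m(\tau)=\ep M+\iint\Bigl(1-\frac{\xi'}\tau\Bigr)_+|u|^pr'^\rho\,dx'dt',\\
Q(\tau)=\tau^{(p-1)\kappa}\int_0^1U(s\tau)^p(s-s^2)^{-c}\,ds .
\end{gather*}
As long as $U$ is locally bounded, $Q$ is continuous, and Lemma \ref{le:lin}
gives
\begin{equation}\label{eq:key}
|u/\E-\m|\le C_0\ep\tau^{-1}+C_1Q,\qquad 0\le\tau\m'\le C_1Q .
\end{equation}

\begin{lemma}\label{le:exist}
Equation \eqref{eq:duh} has a radial solution in a maximal region
$\{\tau<\tau_{\max}\}$ with $U$ locally bounded, and $U$ is unbounded if
$\tau_{\max}<\infty$. On any fixed bounded interval of $\tau$ it exists for
small $\ep$, and $(u-u_0)/\E=O(\ep^p)$ there. For $t<\tau_{\max}$ it is a
solution in the sense of Definition \ref{de:sol}. Every solution in that sense
agrees with it wherever both are defined.
\end{lemma}

\begin{proof}
By Lemma \ref{le:lin}, applied also to differences, \eqref{eq:duh} is a Volterra
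equation in $\tau$ for $u/\E\in L^\infty$, with a weakly singular kernel and a
locally Lipschitz nonlinearity. The first two assertions follow by contraction.

Let $T<\tau_{\max}$. For $t\le T$ we have $|u|\lesssim r^\rho$, so $u\in L^q$.
The data are smooth and vanish near $r=0$. Hence $\partial_tu_0\in C_t\V$, and
$u$ is bounded for $t$ near $2$. With $u^h=u(\cdot+h)$, the energy inequality
and Lemma \ref{le:str} give
\[
\|u^h-u\|_{L^q}\le C_Th+C_T\bigl\|(|u^h|+|u|)^{p-1}(u^h-u)\bigr\|_{L^{q'}}
\]
on each interval $[2,t]\subset[2,T-h]$. Subdividing as in Lemma \ref{le:local},
we get $\|u^h-u\|_{L^q}=O(h)$. So $\partial_tu\in L^q$ and
$|u|^p\in W^{1,1}_t\V^*$, which implies $u\in C_t\V\cap C^1_tL^2$.

The same subdivision shows that \eqref{eq:duh} has at most one solution in
$L^q$. In particular, solutions with radial data are radial. The uniqueness
argument also applies in the region $\{\tau\le\tau_*\}$, for any
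$\tau_*<\tau_{\max}$, because by Lemma \ref{le:kernel} the values of $P^{-1}F$
there depend only on those of $F$ there.
\end{proof}

The next lemma reduces the problem to differential inequalities for
$y(\tau)=-\tau^\kappa\m(\tau)$.

\begin{lemma}\label{le:boot}
There are $y_0,c_2,C_2>0$, depending only on $n,A,B$, and $\tau_1\ge1$,
depending also on $(f,g)$, such that the following holds for small $\ep$. For
$\tau\ge4\tau_1$, and as long as $y\le y_0$, the solution of Lemma
\ref{le:exist} exists and satisfies
\[
y>0,\qquad|u/\E-\m|\le\tfrac12|\m|,\qquad
c_2y^p\le\kappa y-\tau y'\le C_2y^p .
\]
\end{lemma}

\begin{proof}
Fix $\sigma\in(0,1/4]$ with $c+p_F\sigma<1$, and $\tau_1\ge1$ with
$C_0\le\tau_1^\sigma|M|/8$. For $\tau\le4\tau_1$ we have $\m=\ep M+O(\ep^p)$ and
$Q=O(\ep^p)$. For small $\ep$ it follows that
\begin{equation}\label{eq:start}
\frac{C_0\ep}\tau\le\frac{|\m(\tau_1)|}4\Bigl(\frac{\tau_1}\tau\Bigr)^\sigma
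\quad(\tau\ge1),\qquad
U(\tau)\le2|\m(\tau_1)|\Bigl(\frac{\tau_1}\tau\Bigr)^\sigma\quad(\tau\le\tau_1).
\end{equation}
Suppose that $C_1Q\le\sigma|\m|$ on $[\tau_1,\tau_2]$. By \eqref{eq:key},
$\tau^\sigma|\m|$ is nondecreasing there, so $\m$ stays negative. By
\eqref{eq:key} and \eqref{eq:start}, $|u/\E-\m|\le|\m|/2$ there. Consequently
$U(s\tau)\le2s^{-\sigma}|\m(\tau)|$ for $0<s\le1$ and
$\tau\in[\tau_1,\tau_2]$, and hence
\[
C_1Q\le C_2y^{p-1}|\m| ,
\]
with $C_2$ independent of the data. Choose $y_0$ with $C_2y_0^{p-1}\le\sigma/2$.
Then the assumption improves. By continuity and Lemma \ref{le:exist}, the
solution exists and the assumption persists as long as $y\le y_0$.

Since $\kappa y-\tau y'=\tau^{\kappa+1}\m'$, we have also proved the upper bound
for this quantity. For the lower bound, keep only the region
$\tau/4\le\tau'\le\tau/2\le\xi'\le\tau$ in
\[
\tau\m'=\iint_{\xi'\le\tau}\frac{\xi'}{\tau}|u|^pr'^\rho\,dx'dt' .
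\]
There $|u|\ge\E|\m(\tau')|/2\ge\E|\m(\tau)|/2$. This gives
$\tau\m'\ge c_2\tau^{(p-1)\kappa}|\m|^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:neg} (a)]
Let $p\le(p_S+p_F)/2$, so that $\kappa$ is bounded away from $0$. Decrease $y_0$
so that $C_2y_0^{p-1}\le\kappa/2$. Then $\tau y'\ge\kappa y/2$, and $y$ reaches
$y_0$ at a first point $\tau=\Lambda$. Up to this point we have
$\int y^{p-1}d\tau/\tau\lesssim1$ and $\tau|\m'/\m|\le C_2y^{p-1}$. Hence
$|\m(\Lambda)|\approx\ep$ and $\Lambda\approx\ep^{-1/\kappa}$. Lemma
\ref{le:exist} gives $T_\ep\ge\Lambda-2$.

For the upper bound, suppose that a solution exists up to $t=(4^J+1)\Lambda$.
Then
\[
\tilde u(t,x)=\Lambda^ku\bigl(\Lambda(t+1),\Lambda x\bigr)
\]
is a solution on $[0,4^J]$ whose data are supported in $\{r\le1\}$. By Lemmas
\ref{le:exist} and \ref{le:boot}, $|u|\ge y_0\Lambda^{-\kappa}\E/2$ for
$\Lambda/2\le\tau\le\Lambda$. This means that
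\[
|\tilde u|\ge c_3\,r^\rho(t+r+1)^{-\alpha}\qquad\text{for }-1/2\le t-r\le0,
\]
where $c_3$ depends only on $n,A,B$. So for $\tilde u$ we have
\[
X(2^j)\ge c_4\,2^{j(\kappa+n+\rho-ap)}=c_4\,2^{jp\delta}\ge2^{-p}c_4,\qquad2\le j\le J,
\]
provided that $|\delta|J\le1$. This contradicts Lemma \ref{le:aver} for a large
$J$ depending only on $n,A,B$. Fix such a $J$, and choose
$p_1\in(p_S,(p_S+p_F)/2]$ so that $|\delta|J\le1$ on $[p_S,p_1]$. Then
$T_\ep\le(4^J+1)\Lambda$ for these $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:neg} (b)]
Choose $p_2\in(p_S,p_F)$ so that $\kappa<c_2y_0^{p-1}$ on $[p_2,p_F]$. For these
$p$, Lemma \ref{le:boot} shows that $y'<0$ whenever $y=y_0$. Since
$y(4\tau_1)=O(\ep)$, the function $y$ never reaches $y_0$, and the solution is
global.

Now let $p\ge1+4/(n+A-2)$, which means that $b:=a-k\ge1/2$. We use the
factorization of the radial operator from \cite{GKW} and \cite[Section 4]{DKS},
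here to show that $u$ stays nonpositive. Put
\[
\mu=1-d=1+\kappa+b,\qquad\beta=k+\rho=\alpha-b,\qquad
w=-r^{-\rho}u,\qquad\omega=r^\beta w .
\]
For $\xi>3$ the equation is equivalent to the system
\[
2\partial_\xi(r^\alpha w)=r^{\alpha-1}Z,\qquad
2\partial_\tau(r^{-\mu}Z)=r^{-\mu-\beta-1}h(\omega),
\]
where $h(\omega)=\mu\alpha\omega-|\omega|^p$. Since $w$ vanishes for $\tau<1$
and is bounded near $r=0$, we have for $\tau>3$
\begin{equation}\label{eq:sys}
\begin{aligned}
w(\xi,\tau)&=\frac{r^{-\alpha}}2\int_\tau^\xi r'^{\,\alpha-1}Z(\xi',\tau)\,d\xi',
&&r'=\frac{\xi'-\tau}2,\\
Z(\xi,\tau)&=\frac{r^\mu}2\int_1^\tau r'^{\,-\mu-\beta-1}h\bigl(\omega(\xi,\tau')\bigr)\,d\tau',
&&r'=\frac{\xi-\tau'}2 .
\end{aligned}
\end{equation}

We first prove that $\omega\le\bar\omega:=(\mu\alpha)^{1/(p-1)}$ for $\tau>3$.
As $p^{p'}\ge pe^{1/p}\ge p+1$,
\[
\max_{\R}h=(p-1)p^{-p'}\mu\alpha\,\bar\omega\le\frac{\mu\alpha}{k+1}\,\bar\omega .
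\]
Next, $\mu\alpha=b(\mu+\beta)+\beta(1+\kappa)$ and
$\beta+1+\kappa=2k+2-n\le2k$. Therefore
\[
\beta(1+\kappa)\le\tfrac14(\beta+1+\kappa)^2\le\tfrac k2(\mu+\beta)\le kb(\mu+\beta),
\]
and so $h\le b(\mu+\beta)\bar\omega$ on $\R$. Inserting this in \eqref{eq:sys},
we get $Z\le b\bar\omega r^{-\beta}$, and then $\omega\le\bar\omega$. Since
$h\ge0$ on $[0,\bar\omega]$, it follows that
\begin{equation}\label{eq:hneg}
h(\omega)\ge-\bigl(\mu\alpha+|\omega|^{p-1}\bigr)\omega_-\qquad(\tau>3),
\end{equation}
where $\omega_-=\max\{-\omega,0\}$.

Next, fix a large $\tau_2>3$. By \eqref{eq:u0} and Lemma \ref{le:exist}, for
$\tau'\le\tau_2$ and small $\ep$ we have $\omega=O(\ep)$ and
\[
r'^{\,-\beta}h(\omega)\ge\ep\,\xi^{-\alpha}\tau'^{\,-d}\times
\begin{cases}-C',&\tau'\le\tau_1,\\ c',&\tau_1\le\tau'\le\tau_2,\end{cases}
\]
where $c',C'>0$ do not depend on $\tau_2$. The weight
$r'^{\,-\mu-1}\tau'^{\,-d}$ increases with $\tau'$, because $d<0$. So if
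$c'(\tau_2-\tau_1)\ge C'\tau_1$, the interval $[1,\tau_2]$ makes a nonnegative
contribution to $Z$ in \eqref{eq:sys}.

We now show that $w\ge0$ for $\tau_2\le\tau<\tau_{\max}$. It is true at
$\tau=\tau_2$. Suppose it is true on $[\tau_2,\tau_3]$. Let $s=(\gamma-1)/2$,
and let $N$ be the supremum of $r^sw_-$ over $\tau_3\le\tau\le\tau_3+\sigma$.
For small $\sigma$ we have $|w|\le C\xi^{-\alpha}$ in this region. Hence $N$ is
finite, and $|\omega|^{p-1}\le C\min\{1,r^{m+1}\}$ there. Since $m>-1$,
\eqref{eq:sys} and \eqref{eq:hneg} give
\[
N\le\Bigl(\frac{\mu\alpha}{(\mu+s)(\alpha-s)}+o(1)\Bigr)N\qquad(\sigma\to0).
\]
As $(\mu+s)(\alpha-s)=\mu\alpha+s^2$, we get $N=0$ for small $\sigma$. By
continuation, $w\ge0$ up to $\tau_{\max}$.

Finally $u\ge u_0$, because $G\ge0$. Thus $u_0\le u\le0$ for $\tau\ge\tau_2$,
and $U$ is bounded by \eqref{eq:u0}. Lemma \ref{le:exist} gives
$\tau_{\max}=\infty$, so $T_\ep=\infty$.
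\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW} E. Adamson, J. Metcalfe and C. Wang, \emph{The Strauss conjecture
for the wave equation with critical damping}, arXiv:2610.14610.

\bibitem{BPST} N. Burq, F. Planchon, J. G. Stalker and A. S. Tahvildar-Zadeh,
\emph{Strichartz estimates for the wave and Schr\"odinger equations with the
inverse-square potential}, J. Funct. Anal. 203 (2003), 519--549;
arXiv:math/0207152.

\bibitem{DFW} W. Dai, D. Fang and C. Wang, \emph{Long-time existence for
semilinear wave equations with the inverse-square potential}, arXiv:2104.10816.

\bibitem{DKS} W. Dai, H. Kubo and M. Sobajima, \emph{Blow-up for Strauss type
wave equation with damping and potential}, Nonlinear Anal. Real World Appl. 57
(2021), 103195; arXiv:1909.08885.

\bibitem{Dar} G. Darboux, \emph{Le\c cons sur la th\'eorie g\'en\'erale des
surfaces}, vol. II, Gauthier-Villars, Paris, 1889.

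\bibitem{FHS} P. Freitas, N. Hefti and P. Siegl, \emph{The damped wave equation
with singular damping}, arXiv:2002.03440.

\bibitem{FG} K. Fujiwara and V. Georgiev, \emph{Lifespan estimates for 1d damped
wave equation with zero moment initial data}, arXiv:2308.11113.

\bibitem{GKW} V. Georgiev, H. Kubo and K. Wakasa, \emph{Critical exponent for
nonlinear damped wave equations with non-negative potential in 3D},
J. Differential Equations 267 (2019), 3271--3288.

\bibitem{GLS} V. Georgiev, H. Lindblad and C. D. Sogge, \emph{Weighted
Strichartz estimates and global existence for semilinear wave equations},
Amer. J. Math. 119 (1997), 1291--1319.

\bibitem{IS} M. Ikeda and M. Sobajima, \emph{Life-span of blowup solutions to
semilinear wave equation with space-dependent critical damping}, Funkcial.
Ekvac. 64 (2021), 137--162.

\bibitem{ISW} M. Ikeda, M. Sobajima and K. Wakasa, \emph{Blow-up phenomena of
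semilinear wave equations and their weakly coupled systems}, J. Differential
Equations 267 (2019), 5165--5201.

\bibitem{John} F. John, \emph{Blow-up of solutions of nonlinear wave equations
in three space dimensions}, Manuscripta Math. 28 (1979), 235--268.

\bibitem{KK} M. Kato and H. Kubo, \emph{Critical exponent for nonlinear wave
equations with damping and potential terms}, arXiv:2208.06106.

\bibitem{LLTW} N.-A. Lai, M. Liu, Z. Tu and C. Wang, \emph{Lifespan estimates
for semilinear wave equations with space dependent damping and potential},
arXiv:2102.10257.

\bibitem{LZ} T.-T. Li and Y. Zhou, \emph{Breakdown of solutions to
$\Box u+u_t=|u|^{1+\alpha}$}, Discrete Contin. Dynam. Systems 1 (1995),
503--520.

\bibitem{Lin} H. Lindblad, \emph{Blow-up for solutions of $\Box u=|u|^p$ with
small initial data}, Comm. Partial Differential Equations 15 (1990), 757--821.

\bibitem{Sid} T. C. Sideris, \emph{Nonexistence of global solutions to
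semilinear wave equations in high dimensions}, J. Differential Equations 52
(1984), 378--406.

\bibitem{Sob} M. Sobajima, \emph{On global existence for semilinear wave
equations with space-dependent critical damping}, arXiv:2106.06107.

\bibitem{Tao} T. Tao, \emph{Nonlinear dispersive equations: local and global
analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc.,
2006.

\bibitem{YZ} B. T. Yordanov and Q. S. Zhang, \emph{Finite time blow up for
critical wave equations in high dimensions}, J. Funct. Anal. 231 (2006),
361--374.

\bibitem{ZH} Y. Zhou and W. Han, \emph{Life-span of solutions to critical
semilinear wave equations}, Comm. Partial Differential Equations 39 (2014),
439--451.

\end{thebibliography}

\end{document}
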